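\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Congruences, girth and diameter of bipartite distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The girth of a distance-regular graph of valency $k\ge3$ is bounded in terms of $k$, and it is a long-standing problem whether the bound can be taken independent of $k$. In this paper, we prove such an absolute bound for the bipartite distance-regular graphs whose valency lies in a certain infinite set. We further show that, for almost all primes $q$, a bipartite distance-regular graph of valency $q+1$ and girth $2m$ satisfies the Feit--Higman restriction $2m\in\{4,6,8,12\}$, except possibly when $c_m=2<c_{m+1}$. Neither result assumes anything about the diameter. Our main tool is an extension of the Feit--Higman theorem to all bipartite distance-regular graphs: every prime that divides $b_m$ but not $mk(k-1)(k-2)$ is congruent to $\pm1$ modulo $m$. As an application, we obtain diameter bounds that do not involve the girth.
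\end{abstract}

\section{Introduction}

Bannai and Ito \cite[p.~237]{BI} conjectured that only finitely many distance-regular graphs have a given valency $k\ge 3$. They settled the bipartite case in \cite{BI87}, and Bang, Dubickas, Koolen and Moulton \cite{BDKM} proved the general statement. The problem has two parts: to bound the diameter in terms of the valency and the length of the shortest cycles, and to bound that length.

Much is known about the first part. Terwilliger \cite{Ter82} proved that a bipartite distance-regular graph of valency $k$ and girth $2m$ has diameter
\begin{equation}\label{eq:Ter}
D\le (m-1)(k-1)+1,
\end{equation}
and he introduced $(s,c,a,k)$-graphs \cite{Ter83} to isolate the local conditions behind such estimates. Chen, Hu, Liu and Zhang \cite{CHLZ} obtained much stronger bounds for amply regular graphs from discrete Ricci curvature, and this approach was carried over to larger girth in \cite{Chen,CL}. For example, Chen \cite[Section~1.3]{Chen} improved \eqref{eq:Ter} to
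\begin{equation}\label{eq:Chen}
D\le \frac{2(m-1)\log(2k)}{\log(c_m-1)}+10m,\quad\text{if } c_m\ge3,
\end{equation}
where $c_m$ is the number of geodesics between two vertices at distance $m$.

All these estimates take the girth as given. In this paper, we study the second part of the problem. No distance-regular graph with $k\ge3$ and girth larger than $12$ is known, which suggests the following statement; see the survey \cite{DKT} for background.

\begin{conjecture}\label{conj}
The girth of a distance-regular graph of valency $k\ge3$ is bounded by an absolute constant.
\end{conjecture}

The bound $12$ holds for $k=3$ \cite{BBS} and $k=4$ \cite{BK}. Bounds independent of $k$ are known when the diameter is about half the girth. The prototype is the theorem of Feit and Higman \cite{FH}, by which a bipartite distance-regular graph with $k\ge3$, girth $2m$ and diameter $m$ has $m\in\{2,3,4,6\}$; see also Fuglister \cite{Fug}. The proofs compute the multiplicities of the eigenvalues, and so they need the whole intersection array. To our knowledge, Conjecture~\ref{conj} has not been verified for any infinite set of valencies, even for bipartite graphs. Our first result does this in the bipartite case.

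\begin{theorem}\label{thm:infinite}
There are an absolute constant $C$ and an infinite set $\mathcal K$ of integers such that every bipartite distance-regular graph with valency in $\mathcal K$ has girth at most $C$. For large $X$, the set $\mathcal K$ has $\gg X/(\log X)^3$ elements below $X$.
\end{theorem}

If one type of array is set aside, we obtain the exact list of girths for many more valencies. We say that a statement holds for \emph{almost all} primes if it fails for only $o(\pi(X))$ primes below $X$.

\begin{theorem}\label{thm:almostall}
The following holds for almost all primes $q$. If $G$ is a bipartite distance-regular graph of valency $q+1$ and girth $2m$, then
\[2m\in\{4,6,8,12\}\quad\text{or}\quad c_m=2<c_{m+1}.\]
\end{theorem}

The four girths occur for every prime $q$, as the generalized polygons of order $(q,q)$ show. Inserting our results into \eqref{eq:Ter} and \eqref{eq:Chen} gives the following bounds at once.

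\begin{corollary}\label{cor:diam}
Let $G$ be a bipartite distance-regular graph of valency $k$, girth $2m$ and diameter $D$.
\begin{itemize}
\item[(i)] If $k\in\mathcal K$, then $D\le Ck$.
\item[(ii)] For almost all primes $q$, if $k=q+1$ and $c_m\ge3$, then $D\le10\log_2(2k)+60$.
\end{itemize}
\end{corollary}

Both theorems rest on a new feasibility condition. It holds for every valency and involves only the intersection numbers up to distance $m+1$.

\begin{theorem}\label{thm:cong}
Let $G$ be a bipartite distance-regular graph of valency $k=q+1\ge3$ and girth $2m$. Let $p$ be a prime, and let $m_0$ be the largest divisor of $m$ coprime to $p$.
\begin{itemize}
\item[(i)] Suppose that $p\mid b_m$. If $p\nmid k(k-1)(k-2)$, or if $p\mid k$ and $p\nmid 2m$, then $p\equiv\pm1\pmod{m_0}$.
\item[(ii)] If $c_m=c_{m+1}=2$, $p\mid k-2$ and $p\ne2$, then $p\equiv\pm1\pmod{m_0}$.
\item[(iii)] If $c_m=2$, $p\mid b_{m+1}$ and $p\nmid q(q^4-1)$, then $m\le4p+5$.
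\end{itemize}
\end{theorem}

When the diameter is $m$, we have $b_m=0$. Then (i) says that all large primes are $\pm1$ modulo $m$, and we recover $m\in\{2,3,4,6\}$.

The idea behind (i) is that, modulo a prime dividing $b_m$, the numbers of closed walks at a vertex are those of a generalized $m$-gon, whatever the rest of the array may be. The Gauss congruence for traces then takes over the role of the rationality of multiplicities. Reduction modulo primes was used by Fuglister \cite{Fug} for completely specified arrays. Our use of traces of $p$-th powers resembles that of Zalesskii \cite{Zal} for idempotents of group rings, and our generating function is the logarithmic derivative of the Ihara zeta function \cite{Bass}. For some arrays the congruences are not enough. We treat these by comparing the multiplicities of conjugate eigenvalues, following \cite{BDKM,BI87}. Sieve estimates then select the valencies.

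We do not settle Conjecture~\ref{conj}. Our girth bounds use both that $G$ is bipartite and that $k-1$ is prime, and we have not computed the constant $C$.

Section~\ref{sec:prelim} collects the facts we need about distance-regular graphs and sieves. We prove Theorem~\ref{thm:cong} in Section~\ref{sec:cong}, and we deal with large $c_{m+1}$ in Section~\ref{sec:large}. Theorems~\ref{thm:infinite} and~\ref{thm:almostall} are derived in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bipartite distance-regular graphs}

A finite connected graph is \emph{distance-regular} if, whenever $d(u,v)=i$, the numbers $c_i$ and $b_i$ of neighbors of $v$ at distance $i-1$ and $i+1$ from $u$ depend only on $i$. We refer to \cite[Chapter~4]{BCN} for the standard facts below.

Throughout, $G$ is a bipartite distance-regular graph with $N$ vertices, adjacency matrix $A$, valency $k=q+1\ge3$, diameter $D$ and girth $2m$. Then $b_i+c_i=k$ and
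\[1=c_1=\dots=c_{m-1}<c_m\le\dots\le c_D=k,\]
with $c_i<k$ for $i<D$. We put $b_i=0$ for $i>D$. A sphere of radius $i$ has $k_i=b_0\cdots b_{i-1}/(c_1\cdots c_i)$ vertices. In particular,
\begin{equation}\label{eq:ki}
k_i=q^{m-1}\,\frac{k\,b_m\cdots b_{i-1}}{c_m\cdots c_i}\in\Z,\qquad m\le i\le D.
\end{equation}

The distinct eigenvalues of $A$ are those of the symmetric tridiagonal matrix $J$ of order $D+1$ with zero diagonal and off-diagonal entries $\sqrt{\beta_i}$, where $\beta_i=b_{i-1}c_i$. Let $w(\theta)$ be the multiplicity of an eigenvalue $\theta$ divided by $N$; we call it the \emph{weight} of $\theta$. The weight is unchanged by $\theta\mapsto-\theta$ and by algebraic conjugation. We have
\begin{equation}\label{eq:Biggs}
\frac1{w(\theta)}=\sum_{i=0}^D\frac{v_i(\theta)^2}{k_i},
\end{equation}
where $v_i$ is the $i$-th distance polynomial. For $i<m$, this polynomial is monic with all zeros in $[-2\sqrt q,2\sqrt q]$, and
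\begin{equation}\label{eq:vi}
v_i(x\sqrt q)=q^{i/2}\bigl(U_i(x)-q^{-1}U_{i-2}(x)\bigr).
\end{equation}
Here $U_i(2\cos\phi)=\sin((i+1)\phi)/\sin\phi$ for $i\ge0$, and $U_{-1}=U_{-2}=0$.

\begin{theorem}\label{thm:known}
The following hold.
\begin{itemize}
\item[(i)] {\rm(Terwilliger \cite{Ter82,Ter83})} $c_{i+m-1}>c_i$ for $1\le i\le D-m+1$.
\item[(ii)] {\rm(Koolen \cite{Koo})} If $c_j>c_{j-1}$, then $c_j\ge c_i+c_{j-i}$ for $0<i<j$.
\item[(iii)] {\rm(Terwilliger \cite{TerMult})} Every eigenvalue other than $\pm k$ has multiplicity at least $kq^{\lfloor m/2\rfloor-1}$.
\end{itemize}
\end{theorem}

\subsection{Sieve estimates}

The letter $p$ always denotes a prime. We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$, without and with multiplicity. We use Brun's upper bound sieve in the following form.

\begin{theorem}[{\cite[Theorem~2.2]{HR}}]\label{thm:Brun}
Let $Z\ge1$. For each $p\le Z$, let $f_p:\Z/p\Z\to[0,1]$ be equal to $1$ outside at most three classes. Then, for every interval $I$ of length $Z$,
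\[\sum_{n\in I}\prod_{p\le Z}f_p(n)\ll Z\prod_{p\le Z}\Bigl(\frac1p\sum_{r\bmod p}f_p(r)\Bigr),\]
with an absolute implied constant.
\end{theorem}

The usual statement has $f_p\in\{0,1\}$. The version above follows by deleting each class $r$ modulo $p$ independently with probability $1-f_p(r)$ and taking expectations.

We also use the Brun--Titchmarsh inequality and two classical facts about shifted primes. The first follows from the lower bound sieve and the Bombieri--Vinogradov theorem.

\begin{theorem}\label{thm:shifted}
The following hold.
\begin{itemize}
\item[(i)] {\rm(\cite[Chapters~2 and~10]{HR})} There is $\delta\in(0,1/4)$ such that, for large $X$, there are $\gg X/(\log X)^3$ integers $n\in(X,2X]$ for which $60n+1$ is prime and $n(30n+1)$ has no prime factor $p\le X^\delta$.
\item[(ii)] {\rm(\cite{Erd,Hal})} $\Omega(q+1)\le1.1\log\log q$ for almost all primes $q$.
\end{itemize}
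\end{theorem}

\section{Congruences for the girth}\label{sec:cong}

In this section, $q$ need not be prime.

\subsection{A generating function for closed walks}

We define
\[B=\begin{pmatrix}A&-qI\\ I&0\end{pmatrix},\qquad
H_n=\frac{\tr B^{2n}+(q-1)N}{Nkq^n},\qquad H(y)=\sum_{n\ge1}H_ny^n.\]
We also put
\begin{equation}\label{eq:R}
R(y)=\frac{(1-y)^2}{(1-qy)(1-y/q)}=1+\frac{q-1}{q+1}\sum_{n\ge1}(q^n-q^{-n})y^n.
\end{equation}
Finally, we define power series $\gamma_i\in y\,\Z[1/q][[y]]$ by $\gamma_i=0$ for $i\ge D-1$ and
\begin{equation}\label{eq:gamma}
\gamma_i=\frac{b_{i+1}c_i}{q}\cdot\frac{y}{1+y-\gamma_{i+1}},\qquad 1\le i\le D-2.
\end{equation}

\begin{proposition}\label{prop:H}
We have
\begin{equation}\label{eq:H}
H=R\cdot\frac{W}{1-W},\qquad\text{where}\quad W=y^{m-1}\,\frac{y-\gamma_{m-1}}{1-\gamma_{m-1}}.
\end{equation}
In particular, $H\in\Z[1/q][[y]]$.
\end{proposition}

\begin{proof}
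Let $\lambda$ be large, and put $\theta=\lambda+q/\lambda$ and $y=q/\lambda^2$. Let $g_i$ be the entry of $(\theta I-A)^{-1}$ at a pair of vertices at distance $i$. Then $\theta g_i=c_ig_{i-1}+b_ig_{i+1}+\delta_{i0}$. Put $e_i=g_{i-1}-g_{i+1}$ for $1\le i\le D-1$. Subtracting the equation for $i+1$ from that for $i-1$, and using $b_j+c_j=k$, we find
\[\theta e_i=c_{i-1}e_{i-1}+b_{i+1}e_{i+1}+\delta_{i1}.\]
Hence $e_1$ is the upper left entry of $(\theta I-J')^{-1}$, where $J'$ is the symmetric tridiagonal matrix of order $D-1$ with zero diagonal and off-diagonal entries $\sqrt{b_{i+1}c_i}$. The continued fraction for this entry reads $\lambda e_1=1/(1+y-\gamma_1)$. Moreover, the equations $\theta g_0=kg_1+1$ and $\theta g_1=kg_0-qe_1$ give
\begin{equation}\label{eq:g0}
g_0=\frac{\theta-kq\,e_1}{\theta^2-k^2}.
\end{equation}

Each eigenvalue $\theta'$ of $A$ contributes the two roots of $T^2-\theta'T+q$ to the spectrum of $B$. Since the odd powers of $B$ have trace zero, we obtain
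\[\frac1N\sum_{n\ge1}\frac{\tr B^{2n}}{\lambda^{2n}}
=\sum_{\theta'}w(\theta')\Bigl(\frac{1-y}{1-\theta'/\lambda+y}-1\Bigr)=\lambda(1-y)g_0-1.\]
Thus $kH=\lambda(1-y)g_0-1+(q-1)/(\lambda^2-1)$. We insert \eqref{eq:g0} and use $\theta^2-k^2=\lambda^2(1-qy)(1-y/q)$. The resulting expression is affine in $e_1$. It vanishes at $e_1=1/\lambda$, where $g_0=\lambda/(\lambda^2-1)$. Therefore
\[H=\frac{y(1-y)(1-\lambda e_1)}{(1-qy)(1-y/q)}=R\cdot\frac{yZ_1}{1-yZ_1},\qquad\text{where } Z_i=\frac{y-\gamma_i}{1-\gamma_i}.\]
For $i\le m-2$ we have $b_{i+1}c_i=q$, and then \eqref{eq:gamma} gives $Z_i=yZ_{i+1}$. Hence $yZ_1=W$.
\end{proof}

By \eqref{eq:g0}, the eigenvalues of $J'$ are the $D-1$ eigenvalues $\theta\ne\pm k$ of $G$, and
\begin{equation}\label{eq:wJ}
w(\theta)=\frac{kq}{k^2-\theta^2}\,\Res_\theta e_1.
\end{equation}

\subsection{Reduction modulo a prime}

\begin{definition}
A power series $K=\sum K_ny^n$ with $p$-integral rational coefficients is \emph{$p$-stable} if there is $j_0$ such that $K_{np^{j+1}}\equiv K_{np^j}\pmod p$ for all $n\ge1$ and $j\ge j_0$.
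\end{definition}

Every square integer matrix $M$ satisfies the Gauss congruence $\tr M^{p^{j+1}}\equiv\tr M^{p^j}\pmod{p^{j+1}}$; see \cite{Ste}. Suppose that $p\nmid q$. Applying the congruence to $B^{2n}$ and to $q^n$, we get
\begin{equation}\label{eq:Gauss}
H_{np^{j+1}}-H_{np^j}\in\frac{p^{j+1}}{Nk}\,\Z_{(p)}.
\end{equation}
So $H$ is $p$-stable, no matter which power of $p$ divides $N$.

\begin{lemma}\label{lem:res}
Let $K$ be $p$-stable, and suppose that its reduction $\overline K$ modulo $p$ is a rational function. Then the residue of $\overline K\,dy/y$ at any $\eta\in\overline{\F}_p^{\,\times}$ lies in $\F_p$.
\end{lemma}

\begin{proof}
Write $\overline K$ as a polynomial plus $\sum_{\eta,e}r_{\eta,e}(1-y/\eta)^{-e}$. The residue at $\eta$ is $-r_\eta$, where $r_\eta=\sum_er_{\eta,e}$. The coefficient of $y^n$ in $(1-y/\eta)^{-e}$ is $\binom{n+e-1}{e-1}\eta^{-n}$, and this binomial coefficient is $1$ modulo $p$ when a high power of $p$ divides $n$. Hence $\overline K_{np^j}=\sum_\eta r_\eta\eta^{-np^j}$ for large $j$ and all $n\ge1$. Since $\overline K_{np^j}\in\F_p$, stability gives
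\[\sum_\eta r_\eta^p\,\eta^{-np^{j+1}}=\bigl(\overline K_{np^j}\bigr)^p=\overline K_{np^{j+1}}=\sum_\eta r_\eta\,\eta^{-np^{j+1}},\qquad n\ge1.\]
The elements $\eta^{-p^{j+1}}$ are distinct, so $r_\eta^p=r_\eta$.
\end{proof}

Let $\mathcal CK=\sum K_{pn}y^n$. The operator $\mathcal C$ preserves $p$-stability, and it maps $K(y)K'(y^p)$ to $(\mathcal CK)(y)K'(y)$ for any power series $K$ and $K'$.

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
In every case $p$ is odd and $p\nmid q$. Write $m=p^vm_0$ and $F_n=y^n/(1-y^n)$. For (i) and (ii), let $\eta\in\overline\F_p$ be a primitive $m_0$-th root of unity, and put $x=\eta+\eta^{-1}$. It suffices to show $x\in\F_p$, because then $\eta^p=\eta^{\pm1}$. We may thus assume $\eta\notin\F_p$. Note that $F_{m_0}\,dy/y$ has a simple pole at $\eta$ with residue $-1/m_0$.

(i) Here $\gamma_{m-1}\equiv0$, so $H\equiv RF_m\pmod p$. If $p\nmid k$, then $\mathcal CR\equiv R$ by \eqref{eq:R}. If $p\mid k$, then $v=0$. In both cases $\mathcal C^vH\equiv RF_{m_0}$. Lemma~\ref{lem:res} yields
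\[R(\eta)=\frac{x-2}{x-q-q^{-1}}\in\F_p.\]
Since $q\not\equiv1\pmod p$, this is an invertible fractional linear function of $x$ over $\F_p$. Hence $x\in\F_p$.

(ii) Put $b=q-1=b_m=b_{m+1}$ and $f=(1-y)/(1+y)$. Modulo $b^2$, in the ring $\Z[1/q][[y]]$, we have
\[R\equiv1,\qquad\gamma_{m-1}\equiv\frac{by}{1+y},\qquad W\equiv y^m(1-bf).\]
Therefore $K=(F_m-H)/b$ is $p$-integral, and $K\equiv fy^m/(1-y^m)^2\pmod p$. The coefficients of $y^{np^j}$ and $y^{np^{j+1}}$ in $F_m$ agree for $j\ge v$. So \eqref{eq:Gauss} shows that $K$ is $p$-stable. Since $\mathcal Cf=f$, we have
\[\overline{\mathcal C^vK}\,\frac{dy}y=\frac{fy^{m_0}}{(1-y^{m_0})^2}\,\frac{dy}y=\frac{f\,dF_{m_0}}{m_0}.\]
Its residue at $\eta$ equals that of $-F_{m_0}\,df/m_0$, which is $-2/(m_0^2(x+2))$. Lemma~\ref{lem:res} gives $x\in\F_p$.

(iii) Now $\gamma_m\equiv0\pmod p$ and $b_m=q-1$. Over $\F_p$ we thus have
\[W=y^m\,\frac{qy+1}{q+y},\qquad\Lambda:=\frac yW\frac{dW}{dy}=m+\frac{(q^2-1)y}{(qy+1)(q+y)}.\]
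The function $1-W$ has $m+1$ zeros in $\overline\F_p^{\,\times}$, counted with multiplicity. A zero of multiplicity $e$ is a zero of $\Lambda$ of order at least $e-1$, and $\Lambda$ has degree $2$. So at least $m-3$ zeros are simple, and at least $m-5$ of these differ from $q^{\pm1}$. At such a zero, the residue of $\overline H\,dy/y$ is the value of $-R/\Lambda$. By Lemma~\ref{lem:res}, this value lies in $\F_p$.

The nonzero function $R/\Lambda$ has degree at most $4$. It vanishes at $y=-q$, because $-q\ne q^{\pm1}$ in $\F_p$. Hence it is not constant, and it takes values in $\F_p$ at no more than $4p$ points. This gives $m-5\le4p$.
\end{proof}

\section{Graphs with a large intersection number $c_{m+1}$}\label{sec:large}

Theorem~\ref{thm:cong} does not bound $m$ for arrays such as those with $b_m=1$ or $b_m=k/2$. In this section, we handle such arrays when $q$ is prime.

\begin{theorem}\label{thm:large}
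For every $E\ge1$ there is a constant $M_E$ with the following property. If $q\ge M_E$ is prime, $D>m$ and $c_{m+1}\ge k/E$, then $m<M_E$.
\end{theorem}

Let $L$ be the number of indices $i$ with $2\le c_i\le k-2$. These are $m,\dots,m+L-1$.

\begin{lemma}\label{lem:L}
Suppose that $D>m\ge11$ and $c_{m+1}\ge k/E$. If $q$ is prime and sufficiently large in terms of $E$, then $L\le6$.
\end{lemma}

\begin{proof}
Let $1\le i\le D-2m$. By Theorem~\ref{thm:known}(i), there is $j$ with $i+m<j<i+2m$ and $c_j>c_{j-1}$. Theorem~\ref{thm:known}(ii) then gives $c_{i+2m}\ge c_i+k/E$. It follows that $D\le2m(E+1)$. Since $k_i\le Ek_{i-1}$ for $i>m$, we also have $N\le k^m(2E)^D$.

Let $\theta$ be the second largest eigenvalue. If $\theta>2\sqrt q$, then Theorem~\ref{thm:known}(iii) and the term $i=m-1$ of \eqref{eq:Biggs} give
\[q^{(m-1)/2}\le Nw(\theta)\le\frac{k^{2m-1}(2E)^D}{(\theta-2\sqrt q)^{2m-2}}.\]
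So in any case $\theta\ll_E k^{3/4+1/(2m-2)}\le k^{4/5}$.

If $\beta_i,\beta_j>\theta^2$ with $|i-j|\ge3$, then a principal $4\times4$ submatrix of $J$ has two eigenvalues larger than $\theta$, contrary to interlacing. Hence $\beta_i\ll_Ek^{8/5}$ for all but at most three indices $i$. For the remaining indices $i>m$, we get $k_i/k_{i-1}=\beta_i/c_i^2\ll_Ek^{-2/5}$.

Suppose that $L\ge7$. Since $k_m\le kq^{m-1}$, we obtain $k_{m+L-1}/q^{m-1}\ll_Ek^{-1/5}$ for large $k$. But the prime $q$ divides none of $c_m,\dots,c_{m+L-1}$, so this quotient is a positive integer by \eqref{eq:ki}. This is a contradiction.
\end{proof}

We now write the eigenvalues as $\theta=x\sqrt q$, and we call $\theta$ \emph{ordinary} if $x^2$ is an algebraic integer.

\begin{lemma}\label{lem:orbits}
If $q$ is prime, then the numbers $x^2$ belonging to non-ordinary eigenvalues form at most $L+2$ classes of algebraic conjugates.
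\end{lemma}

\begin{proof}
The characteristic polynomial of $J$ is $\sum_{j=0}^r(-1)^js_j\theta^{D+1-2j}$, where $r=\lfloor(D+1)/2\rfloor$, $s_0=1$, and $s_j$ is a sum of products of $j$ numbers $\beta_i$ with distinct indices. We have $q\mid\beta_i$ if $2\le i\le m$ or $c_i=q$. This leaves at most $L+2$ indices. Hence
\[\sum_{j=0}^r(-1)^jq^{L+2-j}s_jT^{r-j}\]
has integer coefficients and leading coefficient $q^{L+2}$. It vanishes at every nonzero $x^2$. By Gauss's lemma, at most $L+2$ of its primitive irreducible factors have leading coefficient different from $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Otherwise there is a sequence of such graphs with $q,m\to\infty$. By Lemma~\ref{lem:L}, we may assume $L\le6$. By Theorem~\ref{thm:known}(i), at most $m-1$ of the $c_i$ equal $q$, so we may assume $D+1\le3m$.

The closed walks of length less than $2m$ are those of the $k$-regular tree. Hence the measures $\sum_\theta w(\theta)\delta_{\theta/\sqrt q}$ converge weakly to the semicircle law $\sigma$ on $[-2,2]$. Moreover, \eqref{eq:Biggs}, \eqref{eq:vi} and the triangle inequality in $\ell^2$ give $1/w(\theta)\ge\frac18\sum_{i<m}U_i(x)^2$. By the explicit form of $U_i$, there is an absolute constant $C_0$ such that
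\begin{equation}\label{eq:Christoffel}
w(\theta)\le\frac{C_0}m\Bigl(\max\{4-x^2,0\}+\frac1{m^2}\Bigr).
\end{equation}

Fix $\varepsilon>0$, and let $m$ be large. If $w(\theta)\ge\varepsilon/m$, then \eqref{eq:Christoffel} shows that all conjugates of $x^2$ lie in $[0,4-\varepsilon/(2C_0)]$. By Kronecker's theorem, only finitely many algebraic integers have this property. So the ordinary eigenvalues of weight at least $\varepsilon/m$ have total weight $O_\varepsilon(1/m)$.

For $j=1,\dots,9$, define $I_j=(2-\varepsilon_j,2)$ and $\sigma_j=\sigma(I_j)$, where $\varepsilon_1=1$ and $\varepsilon_{j+1}>0$ is chosen so that $5C_0\varepsilon_{j+1}<\sigma_j/6$. The eigenvalues with $x\in I_j$ have total weight $\sigma_j+o(1)$. Those of weight less than $\sigma_j/(6m)$ contribute at most $\sigma_j/2$, and the other ordinary ones contribute $o(1)$. Thus, far along the sequence, there is for each $j$ a non-ordinary eigenvalue $\theta_j$ with $x\in I_j$ and
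\[\frac{\sigma_j}{6m}\le w(\theta_j)\le\frac{5C_0\varepsilon_j}m.\]
These nine weights are strictly decreasing. By Lemma~\ref{lem:orbits}, however, the non-ordinary eigenvalues have at most eight different weights.
\end{proof}

For $c_m=q$ we can determine the possible girths.

\begin{corollary}\label{cor:cq}
If $q$ is a sufficiently large prime and $c_m=q$, then $m\in\{2,3,4,6\}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:large}, $m$ is bounded, and $D<2m$. So it suffices to rule out a sequence of such graphs with $q\to\infty$, fixed $D$ and fixed $m\notin\{2,3,4,6\}$.

The off-diagonal entries of $J'/\sqrt q$ equal $1$, except for the $(m-1)$-th, which is $1/\sqrt q$. So the eigenvalues of this matrix lie in $[-2,2]$, and it tends to the adjacency matrix $J_\infty$ of two disjoint paths, the first having $m-1$ vertices. By \eqref{eq:wJ}, the total weight of the eigenvalues with $x\to\xi_j:=2\cos(\pi j/m)$ tends to $\frac2m\sin^2(\pi j/m)$, for $0<j<m$.

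Choose $j$ coprime to $m$ with $1<j<m/2$. Then $\xi_1^2$ and $\xi_j^2$ are conjugate. So $\xi_1$ and $\xi_j$ have the same multiplicity in $J_\infty$, and equally many values $x$ tend to each. For ordinary eigenvalues, $x^2$ has bounded degree and bounded conjugates, and so lies in a fixed finite set. Hence, for large $q$, the only possible ordinary eigenvalues in the two clusters are $\xi_1\sqrt q$ and $\xi_j\sqrt q$. Either neither occurs, or both occur with the same weight.

Finally, $L=0$, and $\{k^2/q\}$ is one of the classes in Lemma~\ref{lem:orbits}. So all non-ordinary eigenvalues other than $\pm k$ have the same weight. The two clusters therefore have equal total weight, contradicting $\sin^2(\pi/m)\ne\sin^2(\pi j/m)$.
\end{proof}

\section{Applications in bounding the girth}\label{sec:app}

Let $q$ be prime. Then \eqref{eq:ki} shows that
\begin{equation}\label{eq:div}
c_m\mid k\ \text{ if } c_m<q,\qquad\text{and}\qquad 2c_{m+1}\mid k(k-2)\ \text{ if } c_m=2,\ c_{m+1}<q.
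\end{equation}
This leaves few candidates for the intersection numbers in Theorem~\ref{thm:cong}, and we can sieve them out.

\subsection{An absolute bound for infinitely many valencies}

Let $\delta$ be as in Theorem~\ref{thm:shifted}(i), and let $\mathcal N$ be the set of integers $n\in(X,2X]$ described there. For $n\in\mathcal N$, put $q=60n+1$ and $k=q+1$. Then $k(k-2)/2=60n(30n+1)$.

\begin{lemma}\label{lem:twoprimes}
There is an absolute constant $M$ such that, for large $X$, at least half of the $n\in\mathcal N$ have the following property. For every divisor $d$ of $k(k-2)/2$ with $3\le d<k/61$, the number $k-d$ is divisible by two distinct primes $p\equiv3\pmod4$ in $(60,M]$.
\end{lemma}

\begin{proof}
Call an integer \emph{rough} if it has no prime factor $p\le X^\delta$. Put $n_1=30n+1$ and $n_2=n$. Let $0<\varepsilon<\delta$, and let $X$ be large. By Theorem~\ref{thm:Brun}, the number of $n\in\mathcal N$ for which $n_1$ or $n_2$ has a divisor $r\in[X^{1/2-\varepsilon},X^{1/2+\varepsilon}]$ is
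\[\ll\frac X{(\log X)^3}\sum_{r\text{ rough}}\frac1r\ll\frac{\varepsilon X}{(\log X)^3},\]
where the sum is over the same range and the constants do not depend on $\varepsilon$. We fix $\varepsilon$ so that this number is at most $|\mathcal N|/4$, and we discard these $n$.

Write $d=d_0d_1d_2$ with $d_0\mid60$ and $d_i\mid n_i$, and put $r_i=\min\{d_i,n_i/d_i\}$ for $i=1,2$. Then $r_1$ and $r_2$ are coprime, rough and less than $X^{1/2-\varepsilon}$. If $r_1=r_2=1$, then $d=d_0$, because $d<k/61<n$. We fix $d_0$, and for each $i$ we fix whether $r_i=1$ and whether $d_i=r_i$ or $d_i=n_i/r_i$. There are boundedly many such choices.

Let $P$ be the product of the primes $p\equiv3\pmod4$ in $(60,M]$. For $p\mid P$, the integer $n$ avoids the three classes in which $k\equiv0,1,2\pmod p$. The following estimates hold for $X$ large in terms of $M$, with constants independent of $M$. Given $r_1$, $r_2$ and the class of $n$ modulo $P$, the integer $n$ runs through a progression with at least $X^\varepsilon$ terms. Sieving it by the primes $p\le X^\varepsilon$ not dividing $60P$ leaves
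\[\ll\frac X{r_1r_2(\log X)^3}\prod_{p\mid P}\frac1{p-3}\]
values of $n$. Also, Theorem~\ref{thm:Brun} on dyadic intervals shows that $\sum1/r\ll1/\varphi(P)$, where $r$ runs through the rough integers in $(1,X]$ lying in a given class modulo $P$.

Hence the number of $n$ for which some $d$ of the chosen type fails is $\ll\rho X/(\log X)^3$, where $\rho$ is the probability of failure in the following model. Independently for each $p\mid P$, the class of $n$ is uniform among its $p-3$ possible values, and each $r_i\ne1$ is independent and uniform in $\F_p^\times$.

In this model, $p\mid k-d$ has probability at least $1/p$. Indeed, if some $r_i\ne1$, then $d$ is uniform in $\F_p^\times$ once $n$ is given, while $k\not\equiv0$. Otherwise $d=d_0\in[3,60]$, and $k\equiv d_0$ is one of the possible classes. These events are independent, and $\sum_{p\mid P}1/p\to\infty$ as $M\to\infty$. Thus $\rho\to0$. For a suitable fixed $M$, at most $|\mathcal N|/4$ further values of $n$ fail.
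\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $\mathcal K$ consist of the numbers $k=60n+2$ given by Lemma~\ref{lem:twoprimes}, for all large $X$. It has the stated size. We may assume that no prime in $(60,M]$ divides $k(k-1)(k-2)$. Let $G$ have valency $k\in\mathcal K$.

If $D=m$, then $m\le6$. If $D>m$ and $c_{m+1}\ge k/61$, then $m<M_{61}$ by Theorem~\ref{thm:large}. So assume $c_{m+1}<k/61$.

If $c_m\ge3$, then by \eqref{eq:div} the lemma applies to $d=c_m$. It gives two primes $p,p'\in(60,M]$ dividing $b_m$. By Theorem~\ref{thm:cong}(i), the part of $m$ coprime to $p$ is at most $p+1$, and the $p$-part of $m$ is at most $p'+1$. Hence $m\le(M+1)^2$.

If $c_m=2<c_{m+1}$, then the lemma applies to $d=c_{m+1}$. It gives a prime $p\in(60,M]$ dividing $b_{m+1}$ with $p\equiv3\pmod4$, so that $p\nmid q^2+1$. Theorem~\ref{thm:cong}(iii) yields $m\le4M+5$.

If $c_m=c_{m+1}=2$, then Theorem~\ref{thm:cong}(ii) with $p=3$ and $p=5$ yields $m\le6$.
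\end{proof}

\subsection{The Feit--Higman girths for almost all primes}

Let $X$ be large, and put $Y=(\log X)^4$. Let $\mathcal L$ consist of $8$, $9$, $12$ and the primes $\ell\ge5$. Every $m\ge2$ outside $\{2,3,4,6\}$ has a divisor in $\mathcal L$. For $\ell\in\mathcal L$, let $\mathcal P_\ell$ be the set of primes congruent to $0$ or $\pm1$ modulo $\ell$.

For $Z\ge16$, the Brun--Titchmarsh inequality gives $\sum_{p\in\mathcal P_\ell,\,p\le Z}1/p\ll(\log\log Z)/\ell$. For bounded $\ell$ we also have Mertens' theorem for progressions, with $\varphi(\ell)\ge4$. Together they show that, uniformly in $\ell$,
\begin{equation}\label{eq:Mertens}
\sum_{p\in\mathcal P_\ell,\ p\le Z}\frac1p\le\frac12\log\log Z+O(1),\qquad
\sum_{\ell\in\mathcal L}\ \sum_{p\in\mathcal P_\ell,\ p\le Z}\frac1p\ll(\log\log Z)^2.
\end{equation}

\begin{definition}
A positive integer is \emph{thin} if, for some $\ell\in\mathcal L$, all its prime factors larger than $Y$ lie in $\mathcal P_\ell$.
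\end{definition}

\begin{lemma}\label{lem:thin}
Let $1\le Z\le2X$, $\alpha\in[0,1]$ and $\beta\in[0,2]$, and let $\Delta\le X^3$ be a positive integer. For $Y<p\le\sqrt Z$, let $f_p:\Z/p\Z\to[0,1]$ be equal to $1$ on all but at most two nonzero classes. Suppose that $f_p(0)=1-\alpha$, and that $\sum_{r\ne0}(1-f_p(r))\ge\beta$ when $p\nmid\Delta$. Then
\[\sum_{\substack{n\le Z\\ n\text{ thin}}}\ \prod_{Y<p\le\sqrt Z}f_p(n)\ll\frac{Z(\log\log X)^{O(1)}}{(\log2Z)^{(1+\alpha)/2+\beta}}.\]
\end{lemma}

\begin{proof}
This is trivial if $\sqrt Z\le Y$. Otherwise, Theorem~\ref{thm:Brun} directly bounds the contribution of the $n$ without prime factors in $(Y,\sqrt Z]$. Any other thin $n$ can be written as $p_1n'$, where $p_1\in\mathcal P_\ell\cap(Y,\sqrt Z]$ for some $\ell$, and all prime factors of $n'$ in $(Y,\sqrt Z]$ lie in $\mathcal P_\ell$. For fixed $\ell$ and $p_1$, Theorem~\ref{thm:Brun} bounds the sum over $n'$ by a constant times
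\[\frac Z{p_1}\exp\Bigl(-\sum_{Y<p\le\sqrt Z,\ p\nmid p_1\Delta}\frac{\alpha+\beta+(1-\alpha)\mathbf 1_{p\notin\mathcal P_\ell}}p\Bigr).\]
Restoring the primes $p\le Y$ and $p\mid p_1\Delta$ costs a factor $(\log\log X)^{O(1)}$. We now apply the first estimate in \eqref{eq:Mertens}, and sum over $\ell$ and $p_1$ by the second.
\end{proof}

\begin{lemma}\label{lem:pairs}
There are only $o(\pi(X))$ primes $q\le X$ such that $q-1$ is thin, or such that $q+1=ce$ with $c\ge3$, $e\ge2$ and both $c$ and $e-1$ thin.
\end{lemma}

\begin{proof}
We may assume $q>X^{2/3}$, so that no sieving prime divides $q$. Lemma~\ref{lem:thin} with $n=q-1$, $\alpha=0$ and $\beta=1$ bounds the first set by $X(\log X)^{-3/2+o(1)}$.

For the second set, we give the pair $(c,e)$ the value $(3/4)^{\omega(c)+\omega(e)}$. We apply Lemma~\ref{lem:thin} to $n=c$ with $(\alpha,\beta)=(1/4,0)$, and to $n=e-1$ with $(\alpha,\beta)=(0,1/4)$. The resulting exponents of $\log 2Z$ are $5/8$ and $3/4$. If one variable is fixed, then the primality of $ce-1$ excludes one more nonzero class of $n$ for the other, for each $p\nmid\Delta$. Here $\Delta=e$ if $e$ is fixed, and $\Delta=c(c-1)$ if $c$ is fixed. This raises the exponents to $13/8$ and $7/4$.

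One of $c$ and $e$ is at most $\sqrt{X+1}$. We sum over the other variable first, and then use partial summation. The total value of all pairs is at most
\[X\bigl((\log X)^{3/8-7/4}+(\log X)^{1/4-13/8}\bigr)(\log X)^{o(1)}=X(\log X)^{-11/8+o(1)}.\]
By Theorem~\ref{thm:shifted}(ii), we may assume $\omega(c)+\omega(e)\le\Omega(q+1)\le1.1\log\log X$. Then each pair has value at least $(\log X)^{-1/3}$. So there are at most $X(\log X)^{-25/24+o(1)}$ such pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
Fix $E\ge2$, and let $X\to\infty$. We count the primes $q\in(X^{2/3},X]$ for which some $G$ violates the conclusion. Then $m$ has a divisor in $\mathcal L$. We have $c_m\ne k$ by the Feit--Higman theorem, and $c_m\ne q$ by Corollary~\ref{cor:cq}. If $c_m=c_{m+1}=2$, then $k-2=q-1$ is thin by Theorem~\ref{thm:cong}(ii), and Lemma~\ref{lem:pairs} applies.

By \eqref{eq:div}, we are left with $k=ce$, where $c=c_m\ge3$, $e\ge2$ and $b_m=c(e-1)$. We first discard the primes $q$ having a factorization of one of three kinds.

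\smallskip
(a) \emph{Some prime $p>Y$ divides both $e-1$ and $k(k-2)$.} Then $p\mid c(c-2)$. As $c\ge3$ and $e\ge2$, the number of such pairs $(c,e)$ is $\ll\sum_{p>Y}X(\log X)/p^2=o(\pi(X))$.

\smallskip
(b) \emph{We have $e>E$, and every prime factor of $e-1$ divides $k(k-2)$.} By (a), we may assume that these prime factors are at most $Y$. The pairs with $e-1>X^{1/4}$ then number
\[\ll X^{1-1/32}\prod_{p\le Y}(1-p^{-7/8})^{-1}=X^{31/32+o(1)}.\]
For $e-1\le X^{1/4}$, let $r$ be the product of the primes dividing $e-1$. Then $q$ lies in one of at most $2^{\omega(r)}$ classes modulo $er$. By the Brun--Titchmarsh inequality, there are $\ll\tau(E)\pi(X)$ such primes, where
\[\tau(E)=\sum_{e>E}\frac{2^{\omega(r)}}{\varphi(e)\varphi(r)}.\]
Since $\varphi(e)\gg\sqrt{e-1}$, the full series is dominated by the convergent product $\prod_p\bigl(1+\frac2{(p-1)(\sqrt p-1)}\bigr)$. Hence $\tau(E)\to0$ as $E\to\infty$.

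\smallskip
(c) \emph{There are primes $\ell>Y$ and $p\equiv\pm1\pmod\ell$ with $\ell\mid c$ and $p\mid e-1$.} The number of such pairs is $\ll\sum_{\ell>Y}X(\log X)^2/\ell^2=o(\pi(X))$.

\smallskip
Now suppose that none of (a)--(c) occurs. We claim that no prime $\ell>Y$ divides both $c$ and $m$. Otherwise $m>Y>M_E$, so $e>E$ by Theorem~\ref{thm:large}. As (b) fails, $e-1$ has a prime factor $p\nmid k(k-2)$. This prime differs from $q$ and from $\ell$. Theorem~\ref{thm:cong}(i) gives $p\equiv\pm1\pmod\ell$, which is case (c). This proves the claim.

By the claim and the second case of Theorem~\ref{thm:cong}(i), every prime factor $p>Y$ of $c$ is $\pm1$ modulo $m$. Hence $c$ is thin. As (a) fails, the first case of Theorem~\ref{thm:cong}(i) applies to every prime factor $p>Y$ of $e-1$. Hence $e-1$ is thin as well. By Lemma~\ref{lem:pairs}, this happens for only $o(\pi(X))$ primes $q$.

Altogether, the exceptional primes have upper relative density $O(\tau(E))$. Letting $E\to\infty$ completes the proof.
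\end{proof}

\end{document}
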